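\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{IntroA}{Corollary \ref{corFrob}}
\newtheorem*{IntroB}{Corollary \ref{corSln}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ho}[1][1]{\mathcal H^{[#1]}}
\newcommand{\PG}{\mathbb P(G)}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
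\newcommand{\fu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[Detecting support over singular support varieties]{Detecting support in sheaves over singular support varieties of infinitesimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinitesimal group scheme in characteristic $p$ and $M$ a finite dimensional $G$-module. Stark proved that $M$ and the sheaf $\Ho(M)$ have the same support on the regular locus of $\PG$. We show that the supports agree everywhere when $G$ is a Frobenius kernel, of any height, of a linear algebraic group whose reductive quotient has Coxeter number $h<p$. In particular, $M$ is then projective if and only if $\Ho(M)=0$. The bound is sharp: we compute the kernel of $\Ho$ for $\mathfrak{sl}_p$, and show that it is nonzero for $\mathfrak{sl}_n$ whenever $p$ divides $n\geq3$. In characteristic $2$ we settle the question for every $\mathfrak{sl}_n$.
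\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Suslin, Friedlander, and Bendel \cite{sfb1,sfb2} described the support of a module $M$ for an infinitesimal group scheme $G$ in terms of $1$-parameter subgroups. It is a closed subset $\PG_M$ of a projective variety $\PG$, and it is empty exactly when $M$ is projective \cite[7.6]{sfb2}. Friedlander and Pevtsova \cite{fp} assembled the actions of all $1$-parameter subgroups into one $p$-nilpotent operator $\Theta_M$ over $\PG$. Following an analogy with work of Duflo and Serganova \cite{ds} on Lie superalgebras, they considered the sheaves
\[\Ho[i](M)=\ker\Theta_M^i/\im\Theta_M^{p-i}\qquad(0<i<p),\]
and proved that $\supp\Ho(M)\subseteq\PG_M$. Stark \cite{stark} studied the following questions.

\begin{Ques}\label{q1}
Does $\Ho(M)=0$ force $M$ to be projective?
\end{Ques}

\begin{Ques}\label{q2}
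Is $\supp\Ho(M)$ all of $\PG_M$?
\end{Ques}

We say that \emph{$\Ho$ detects support for $G$} if the answer to Question \ref{q2}, and hence to Question \ref{q1}, is yes for every $M$. Stark's main theorem \cite[4.8--4.10]{stark} says that the two supports agree on the regular locus of $\PG$, so $\Ho$ detects support when $\PG$ is regular. He also found, by machine computation, a counterexample for $\mathfrak{sl}_3$ in characteristic $3$ \cite[4.13]{stark}. The sheaves attached to $\Theta_M$ have been studied further, for instance in \cite{fr}, but we know of no later progress on these questions. Regularity is a strong condition. It fails for $\mathfrak{sl}_n$ when $3\leq n\leq p$, and for $\GG_{a(r)}$ when $r\geq3$.

In Section \ref{secPoint} we restate both questions over the local ring of a point. In Section \ref{secNeutral} we replace regularity of that ring by a weaker condition: the global operator should lift to a regular ring, with a nilpotent obstruction to its $p$-th power being zero. The resulting criterion, Theorem \ref{thmLocal}, contains Stark's theorem. We also show that $\PG_M=\supp\Ho(M\otimes M^*)$ for every $G$, provided $p$ is odd or $G$ has height $1$.

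Our main result, Theorem \ref{thmMain}, is proved in Section \ref{secFrob}. It has the following consequence. The Coxeter number of a reductive group means the largest Coxeter number of a simple factor, and is $1$ for a torus.

\begin{IntroA}
The functor $\Ho$ detects support for $G$ in each of the following cases.
\begin{enumerate}
\item $G=\mathbb H_{(r)}$, where $r\geq1$ is arbitrary, $\mathbb H$ is a smooth connected affine algebraic group, and $p$ exceeds the Coxeter number of $\mathbb H/R_u(\mathbb H)$.
\item Every simple $G$-module is one dimensional, for instance $G$ is unipotent.
\end{enumerate}
\end{IntroA}

Section \ref{secSln} shows that the bound in (1) is sharp. If $p\mid n$, then $\Ho$ kills every $\mathfrak{sl}_n$-module on which the identity matrix acts invertibly. For $n=p$ we compute $\supp\Ho(M)$ for all $M$, which explains Stark's example. In Section \ref{secTwo} a different argument, based on the Steinberg module, treats odd $n$ in characteristic $2$. Together these give:

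\begin{IntroB}
Let $n\geq3$, and suppose that $p\geq n$, or $p\mid n$, or $p=2$. Then $\Ho$ detects support for $\SL_{n(1)}$ if and only if $p\nmid n$.
\end{IntroB}

We expect this equivalence to hold for every $p$. We have not proved it for odd primes $p<n$ that do not divide $n$.

\section{The Global Operator at a Point}\label{secPoint}

In this section we fix notation and translate the two supports into local algebra. Background can be found in \cite{fp,stark}. The field $k$ is algebraically closed of characteristic $p$, and representations are finite dimensional. Let $G$ be infinitesimal of height at most $r$ and put $q=p^{r-1}$. Let $A$ be the reduced coordinate ring of the scheme $V(G)$ of homomorphisms $\GG_{a(r)}\to G$. It is graded and generated in degrees dividing $q$, and $\PG=\proj A$.

\begin{Def}
A \emph{homogeneous action} on a finite dimensional vector space $N$ is a homomorphism $\phi\colon\GG_{a(r),A}\to\GL(N)_A$ of the form
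\[\phi(s)=\sum_{m<p^r}\phi_ms^m,\qquad\phi_m\in A_m\otimes\End N.\]
\end{Def}

Setting $\phi_m=0$ for $m\geq p^r$, we have
\begin{equation}\label{eqDiv}
\phi_i\phi_j=\binom{i+j}{i}\phi_{i+j}.
\end{equation}
Thus the $\phi_m$ commute and $\phi_q^p=0$. The universal $1$-parameter subgroup gives a homogeneous action $\phi^M$ on each $G$-module $M$; homogeneity is the definition of the grading of $A$. The global operator is $\Theta_M=\phi^M_q$. We have $\phi^{M\otimes N}=\phi^M\otimes\phi^N$, and $\phi^{M^*}(s)$ is the transpose of $\phi^M(-s)$.

A $k[t]/t^p$-module of any dimension is a direct sum of cyclic modules. So, for any one $i$ with $0<i<p$, it is free if and only if $\ker t^i=\im t^{p-i}$. We call such a module \emph{exact}. If two terms of a short exact sequence are exact, so is the third.

\begin{Def}
Let $R$ be a commutative $k$-algebra. A \emph{lattice} over $R$ is an $R[t]/t^p$-module that is free of finite rank over $R$. On a tensor product over $R$ we let $t$ act by $t\otimes1+1\otimes t$. On the dual lattice $L^\vee=\Hom_R(L,R)$ it acts by minus the transpose.
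\end{Def}

Given $v\in\PG$, put $R=\mathcal O_{\PG,v}$ and choose $f\in A_q$ not vanishing at $v$. A homogeneous action $\phi$ on $N$ gives the lattice $L(\phi)=R\otimes N$, with $t$ acting by $\phi_q/f$. We write $\widetilde M_v=L(\phi^M)$, and note that $\widetilde{M^*}_v=(\widetilde M_v)^\vee$. By the definitions of the two supports,
\begin{align*}
v\notin\supp\Ho[i](M)&\iff\widetilde M_v\text{ is exact},\\
v\notin\PG_M&\iff k(v)\otimes_R\widetilde M_v\text{ is exact}.
\end{align*}
In particular $\supp\Ho[i](M)$ does not depend on $i$, and our results on supports hold for all the $\Ho[i]$. The next lemma is a form of Higman's criterion.

\begin{Lem}\label{lemHigman}
Let $L$ be a lattice over a local $k$-algebra $R$ with residue field $\kappa$. The following are equivalent, and they imply that $L$ is exact.
\begin{enumerate}
\item $L$ is free over $R[t]/t^p$.
\item $L\otimes_RL^\vee$ is exact.
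\item $\kappa\otimes_RL$ is exact.
\end{enumerate}
\end{Lem}
\begin{proof}
If (1) holds, then $L\otimes_RY$ is a sum of copies of $k[t]/t^p\otimes_kY$, and so is exact, for every $R[t]/t^p$-module $Y$. This gives (2) and the exactness of $L$.

Assume (2), and let $\theta$ be the action of $t$ on $L$. Then $t$ acts on $L\otimes L^\vee=\End_RL$ by $\ad\theta$, which kills the identity. So for some $\psi$,
\[1=(\ad\theta)^{p-1}\psi=\sum_{i=0}^{p-1}\theta^i\psi\theta^{p-1-i}.\]
If $y\in\kappa\otimes L$ and $\theta y=0$, this gives $y=\theta^{p-1}\psi y$. Hence (3) holds.

Assume (3), and lift a basis of $\kappa\otimes L$ over $\kappa[t]/t^p$. By Nakayama's lemma we get a surjection $(R[t]/t^p)^d\to L$. Both sides are $R$-free of the same rank, so it is an isomorphism.
\end{proof}

This recovers the inclusion $\supp\Ho(M)\subseteq\PG_M$.

\section{Neutral Lattices}\label{secNeutral}

By Lemma \ref{lemHigman}, the reverse inclusion holds if exactness survives tensoring with $(\widetilde M_v)^\vee$. In this section we give a condition under which it does.

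\begin{Def}
A lattice $L$ over $R$ is \emph{neutral} if $X\otimes_RL$ is exact for every exact $R[t]/t^p$-module $X$. For lattices $L$ and $L'$ we write $L\sim L'$ if, for every $R[t]/t^p$-module $X$, the module $X\otimes_RL$ is exact precisely when $X\otimes_RL'$ is.
\end{Def}

The relation $\sim$ preserves both exactness and neutrality. The lattice $R$ with $t=0$ is neutral, and so is a tensor product of neutral lattices. A short exact sequence of lattices splits over $R$, so if two of its terms are neutral then so is the third.

The following proposition is our main tool. The $a_j$ in it play the role of Eisenbud's operators \cite{eis}.

\begin{Prop}\label{propKey}
Let $S$ be a commutative $k$-algebra of finite global dimension and $F$ a free $S$-module of finite rank. Let $\theta,a_1,\dots,a_m$ be commuting endomorphisms of $F$ with
\[\theta^p=c_1a_1+\dots+c_ma_m,\qquad c_j\in S.\]
Let $X$ be an exact $S[t]/t^p$-module annihilated by every $c_j$, and suppose that every $a_j$ acts nilpotently on $Z=X\otimes_SF$. Then $Z$ is exact for the operator $t\otimes1+1\otimes\theta$.
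\end{Prop}
\begin{proof}
Let $\Lambda=k[\tau]\oplus k[\tau]\epsilon$ be the Koszul DG-algebra with $\epsilon$ in homological degree $1$ and $d\epsilon=\tau^p$. Call a DG-$\Lambda$-module $Y$ \emph{small} if $\Tor_i^\Lambda(k,Y)=0$ for $i\gg0$. If two terms of an exact triangle are small, so is the third. The map $\Lambda\to k[\tau]/\tau^p$ is a quasi-isomorphism, so a $k[\tau]/\tau^p$-module is small if and only if it is exact.

For a DG-module $W$ over $S\otimes\Lambda$, let $\tau$ act on $X\otimes_SW$ by $t\otimes1+1\otimes\tau$, and let $\epsilon$ act by $1\otimes\epsilon$. Since $t^p=0$, this is a DG-$\Lambda$-module. Deriving the construction gives an exact functor
\[\Psi\colon\mathsf D(S\otimes\Lambda)\to\mathsf D(\Lambda).\]
Semifree modules over $S\otimes\Lambda$ are semifree over $S$. Hence $\Psi(W)=X\otimes_SW$ whenever $W$ is a bounded complex of projective $S$-modules.

We claim that $\Psi(W)$ is small whenever $W$ has bounded homology. By truncation we may assume that $W$ is an $S[\tau]/\tau^p$-module concentrated in one degree. Filtering by powers of $\tau$, we may assume that $\tau W=0$. Such a $W$ has a finite projective resolution over $S$, on which we let $\tau$ and $\epsilon$ act by zero. So we may assume that $W$ is projective over $S$. Then $\Psi(W)$ is a summand of a direct sum of copies of $X$, and the claim follows.

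Now take for $W$ the Koszul complex $K(a_1,\dots,a_m;F)=F\otimes\bigwedge(e_1,\dots,e_m)$. Let $\tau$ act by $\theta$, and let $\epsilon$ act by exterior multiplication with $\sum c_je_j$. Then $\epsilon^2=0$ and $d\epsilon+\epsilon d=\sum c_ja_j=\theta^p$, so $W$ is a DG-module over $S\otimes\Lambda$. Since $c_jX=0$, the element $\epsilon$ acts by zero on $\Psi(W)$. Thus $\Psi(W)$ is the complex of $k[\tau]/\tau^p$-modules $K(a_1,\dots,a_m;Z)$, and this complex is small.

Finally, put $K_j=K(a_1,\dots,a_j;Z)$, so that $K_j$ is the cone of $a_j$ on $K_{j-1}$. If $K_j$ is small, then $a_j$ acts bijectively on $\Tor_i^\Lambda(k,K_{j-1})$ for $i\gg0$. It also acts nilpotently, so $K_{j-1}$ is small. By descending induction $K_0=Z$ is small, hence exact.
\end{proof}

\begin{Def}
A lattice $L$ over $R$ has a \emph{nilpotent lift} if there are $S,F,\theta,a_j,c_j$ as in the first two sentences of Proposition \ref{propKey}, and a $k$-algebra map $S\to R$ killing each $c_j$, such that $L=R\otimes_SF$, the element $t$ acts on $L$ by $\theta$, and each $a_j$ is nilpotent on $L$.
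\end{Def}

\begin{Thm}\label{thmLocal}
A lattice with a nilpotent lift is neutral. Let $v\in\PG$, and let $M$ be a $G$-module such that $\widetilde N_v$ is neutral for each composition factor $N$ of $M^*$. Then $v\in\supp\Ho(M)$ if and only if $v\in\PG_M$.
\end{Thm}
\begin{proof}
The first assertion is Proposition \ref{propKey}. For the second, $(\widetilde M_v)^\vee$ is an iterated extension of neutral lattices, so it is neutral. If $\widetilde M_v$ is exact, then so is $\widetilde M_v\otimes(\widetilde M_v)^\vee$, and Lemma \ref{lemHigman} gives $v\notin\PG_M$. The converse always holds.
\end{proof}

\begin{Rmk}
At a regular point every lattice has a nilpotent lift, with $S=R$ and $m=0$. This case of Theorem \ref{thmLocal} is \cite[4.8]{stark}.
\end{Rmk}

For height $r>1$ the global operator is not primitive, and we need to discard some cross terms. The next lemma is an instance of Avramov's principle for comparing hypersurfaces \cite{av,ai}; see also \cite[2.2]{fp05}. Sobaje \cite{sob1} discards cross terms in a similar way when computing support varieties.

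\begin{Lem}\label{lemPerturb}
Let $(L,\theta)$ be a lattice. If $w\in\End_RL$ commutes with $\theta$ and $w^{p-1}=0$, then $(L,\theta)\sim(L,\theta+w)$.
\end{Lem}
\begin{proof}
Take $S=F=k[w]$, a polynomial ring, and the identity $w^p=c_1a_1$ with $c_1=w^{p-1}$ and $a_1=w$. Apply Proposition \ref{propKey} to the $S[t]/t^p$-module $X\otimes_RL$. It shows that exactness for $\theta$ implies exactness for $\theta+w$. For the converse replace $w$ by $-w$.
\end{proof}

\begin{Lem}\label{lemProduct}
Assume that $p$ is odd or $r=1$.
\begin{enumerate}
\item If $\phi$ and $\psi$ are commuting homogeneous actions on $N$ and $\psi_q^{p-1}=0$, then $L(\phi\psi)\sim L(\phi)$.
\item For $G$-modules $M$ and $N$ we have $(\widetilde{M\otimes N})_v\sim\widetilde M_v\otimes_R\widetilde N_v$.
\end{enumerate}
\end{Lem}
\begin{proof}
For any two commuting homogeneous actions,
\[(\phi\psi)_q=\phi_q+\psi_q+\sum_{0<i<q}\phi_i\psi_{q-i}.\]
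The last sum is empty if $r=1$. For $0<i<q$, the lowest nonzero base $p$ digits of $i$ and $q-i$ add up to $p$, so one of them is at least $p/2$. By Kummer's theorem, $p$ divides $\binom{2i}{i}$ or $\binom{2q-2i}{q-i}$. Hence $(\phi_i\psi_{q-i})^2=0$ by \eqref{eqDiv}. Each of these terms has degree $q$, so it defines an operator over $R$ after division by $f$. For odd $p$, Lemma \ref{lemPerturb} removes them one at a time, giving
\[L(\phi\psi)\sim\bigl(R\otimes N,\ (\phi_q+\psi_q)/f\bigr).\]
Part (1) follows by one more use of Lemma \ref{lemPerturb}. Part (2) is the case of the actions $\phi^M\otimes1$ and $1\otimes\phi^N$.
\end{proof}

\begin{Cor}\label{corEnd}
Assume that $p$ is odd or $r=1$. For every $G$ and every $M$,
\[\PG_M=\supp\Ho(M\otimes M^*).\]
In particular, the kernel of $\Ho$ on the stable category contains no nonzero tensor ideal.
\end{Cor}
\begin{proof}
Combine Lemmas \ref{lemHigman} and \ref{lemProduct}(2).
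\end{proof}

\section{Frobenius Kernels}\label{secFrob}

In this section we prove the main theorem. For the three preliminary results, $\GG$ is a simple, simply connected group with Coxeter number $h<p$. Let $\g$ be its Lie algebra and $\mathcal N\subseteq\g$ the reduced nilpotent cone. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$, and let $\mathfrak n$ be the span of the positive root spaces.

We use the following known facts. The Lie algebra $\g$ has a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$, and $\GG\cdot\mathfrak t$ is dense in $\g$. The ring $k[\g]^\GG$ is polynomial on homogeneous generators $f_1,\dots,f_\ell$ of degrees $2\leq d_j\leq h$; see \cite{veld} and \cite[\S7]{jnil}. By a theorem of Serre (see \cite[2.2]{bdp}), there is a $\GG$-equivariant morphism $\exp\colon\mathcal N\to\GG$ such that, for each $x\in\mathcal N$, the map $s\mapsto\exp(sx)$ is a homomorphism $\GG_a\to\GG$ with derivative $x$. As $\mathcal N$ is reduced, this remains true for points of $\mathcal N$ with values in any commutative $k$-algebra.

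\begin{Prop}\label{propLie}
Let $\sigma\colon\GG\to\GL(N)$ be a representation, $R$ a commutative $k$-algebra, and $y\in\mathcal N(R)$. Then $(R\otimes N,d\sigma(y))$ is a lattice with a nilpotent lift.
\end{Prop}
\begin{proof}
The function $g(x)=\langle x,x^{[p]}\rangle$ is an invariant polynomial of degree $p+1$ on $\g$. By Jacobson's formula, the derivative of the $p$-th power map at $x$ is $(\ad x)^{p-1}$. Therefore
\[dg_x(u)=\langle u,x^{[p]}\rangle+\langle x,(\ad x)^{p-1}u\rangle=\langle u,x^{[p]}\rangle,\]
that is, $\nabla g(x)=x^{[p]}$. Write $g$ as a polynomial in the $f_j$. The chain rule gives
\[x^{[p]}=\sum_jc_j(x)\,\nabla f_j(x),\]
where $c_j$ is an invariant of degree $p+1-d_j>0$. Thus each $c_j$ vanishes on $\mathcal N$.

The maps $\nabla f_j\colon\g\to\g$ are equivariant, so they send $\mathfrak t$ into $\g^T=\mathfrak t$. Hence $x,\nabla f_1(x),\dots,\nabla f_\ell(x)$ commute for $x\in\GG\cdot\mathfrak t$, and by density for all $x$. Each $\nabla f_j$ is homogeneous of positive degree, so $T$-equivariance also shows that it maps $\mathfrak n$ into $\mathfrak n$. Hence it maps $\mathcal N$ into $\mathcal N$, and $d\sigma(\nabla f_j)^{\dim N}=0$ as a matrix over $k[\mathcal N]$.

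Now take $S=k[\g]$, $F=S\otimes N$, $\theta=d\sigma(x)$ for the generic element $x\in S\otimes\g$, and $a_j=d\sigma(\nabla f_j)$. Let $S\to R$ be the map defined by $y$.
\end{proof}

The next factorization is due to Suslin, Friedlander, and Bendel \cite{sfb1} for groups of exponential type, and to Sobaje \cite{sob2} on points for $p\geq h$. We include the argument because we need it over the graded ring $A$. Give the coordinate $s$ of $\GG_{a(r)}$ degree $-1$. Call a homomorphism $\GG_{a(r),A}\to\GG_A$ \emph{homogeneous} if it pulls $k[\GG]$ back into degree $0$.

\begin{Lem}\label{lemExp}
A homogeneous homomorphism $\psi\colon\GG_{a(r),A}\to\GG_A$ is a product
\[\psi(s)=\exp(sx_0)\exp(s^px_1)\cdots\exp(s^{q}x_{r-1})\]
of pairwise commuting homomorphisms, with $x_i\in\mathcal N(A)\cap(A_{p^i}\otimes\g)$.
\end{Lem}
\begin{proof}
Let $x_0=d\psi(1)$. Then $x_0^{[p]}=0$, so $x_0\in\mathcal N(A)$ because $A$ is reduced. A point of $\GG$, over any $A$-algebra, that centralizes $\psi$ fixes $x_0$. By equivariance it then centralizes $s\mapsto\exp(sx_0)$. This applies to the values of $\psi$ itself. So $\psi(s)\exp(-sx_0)$ is a homomorphism with zero derivative, and it equals $\psi'(s^p)$ for a homomorphism $\psi'$ defined on $\GG_{a(r-1),A}$.

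Every point that centralizes $\psi$ centralizes $\psi'$. Repeating the construction gives the factorization, and shows that such a point centralizes every factor. The values of $\exp(sx_0)$ centralize $\psi$, so the first factor commutes with all the others. Induction gives the remaining commutation relations. At every step the homomorphisms are homogeneous in $s$, so $x_i$ has degree $p^i$.
\end{proof}

\begin{Lem}\label{lemDegree}
Let $\sigma$ be the simple representation of $\GG$ whose highest weight is a fundamental weight $\omega$. For $x\in\mathcal N(A)$ write $\sigma(\exp sx)=\sum_me_m(x)s^m$. Then $e_{p^j}(x)^{p-1}=0$ for all $j\geq1$.
\end{Lem}
\begin{proof}
The map $e_m$ is equivariant and homogeneous of degree $m$. So for $x\in\mathfrak n$, the operator $e_m(x)$ raises the height of weights by at least $m$. The highest and lowest weights of $\sigma$ differ in height by $b=\langle\omega,2\rho^\vee\rangle$. Hence $e_m$ vanishes on $\mathcal N$ for $m>b$.

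The number $b$ is a coefficient of the sum of the positive coroots. By the tables in \cite{bou}, it is at most $\ell(\ell+1)$ in the classical types. It is at most $42,96,270,42,10$ in types $E_6,E_7,E_8,F_4,G_2$ respectively. In every case $b\leq h^2<p(p-1)$. By the analogue of \eqref{eqDiv}, $e_{p^j}^{p-1}$ is a multiple of $e_{(p-1)p^j}$, which is zero.
\end{proof}

\begin{Thm}\label{thmMain}
Let $\GG$ be a connected reductive group with Coxeter number $h<p$, and let $\pi\colon G\to\GG$ be a homomorphism from an infinitesimal group scheme. Then $(\widetilde{\pi^*N})_v$ is neutral for every $\GG$-module $N$ and every $v\in\PG$. Consequently, if every simple $G$-module has the form $\pi^*N$, then
\[\supp\Ho[i](M)=\PG_M\]
for all $G$-modules $M$ and all $0<i<p$, and $M$ is projective if and only if $\Ho(M)=0$.
\end{Thm}
\begin{proof}
By Theorem \ref{thmLocal} it suffices to prove the first assertion. Fix $v$, and call $N$ neutral if $(\widetilde{\pi^*N})_v$ is. On a one dimensional module the global operator is a nilpotent element of the reduced ring $A$, hence zero. So characters are neutral. This settles the case of a torus, and we may assume that $p$ is odd.

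Let $\GG_{sc}$ be the simply connected cover of the derived group, and $Z$ the central torus of $\GG$. Since $p>h$, the isogeny $\GG_{sc}\times Z\to\GG$ is \'etale. As $G$ is infinitesimal, $\pi$ lifts along it. So we may assume that $\GG=\GG_{sc}\times Z$.

Let $N$ be a fundamental simple module of one simple factor, with action $\sigma$. Apply Lemma \ref{lemExp} to the universal $1$-parameter subgroup of $G$, composed with $\pi$ and the projection to that factor. This writes $\phi^{\pi^*N}$ as a product of the commuting homogeneous actions
\[\phi^{(i)}(s)=\sigma(\exp(s^{p^i}x_i)),\qquad0\leq i<r.\]
We have $\phi^{(i)}_q=e_{p^{r-1-i}}(x_i)$. For $i<r-1$ its $(p-1)$-st power is zero by Lemma \ref{lemDegree}. Repeated use of Lemma \ref{lemProduct}(1) now gives
\[(\widetilde{\pi^*N})_v\sim L(\phi^{(r-1)})=\bigl(R\otimes N,\ d\sigma(x_{r-1}/f)\bigr).\]
Here $x_{r-1}/f\in\mathcal N(R)$, because $x_{r-1}$ has degree $q$ and $\mathcal N$ is a cone. By Proposition \ref{propLie} and Theorem \ref{thmLocal}, $N$ is neutral.

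By Lemma \ref{lemProduct}(2), tensor products of neutral modules are neutral. The simple module of highest weight $\lambda$ occurs once in a tensor product of fundamental simple modules and a character, and all other composition factors there have smaller highest weights. By induction on $\langle\lambda,2\rho^\vee\rangle$ and the two out of three property, every simple $\GG$-module is neutral. Hence so is every $\GG$-module.
\end{proof}

\begin{Cor}\label{corFrob}
The functor $\Ho$ detects support for $G$ in each of the following cases.
\begin{enumerate}
\item $G=\mathbb H_{(r)}$, where $r\geq1$ is arbitrary, $\mathbb H$ is a smooth connected affine algebraic group, and $p$ exceeds the Coxeter number of $\mathbb H/R_u(\mathbb H)$.
\item Every simple $G$-module is one dimensional, for instance $G$ is unipotent.
\end{enumerate}
\end{Cor}
\begin{proof}
For (1) put $\GG=\mathbb H/R_u(\mathbb H)$. The map $\mathbb H_{(r)}\to\GG_{(r)}$ is a quotient map with unipotent kernel, and this kernel acts trivially on simple modules. The \'etale cover $\GG_{sc}\times Z$ has the same Frobenius kernels as $\GG$. Every simple $\GG_{(r)}$-module extends to this cover \cite[II.3.15]{jantzen}, so Theorem \ref{thmMain} applies. For (2), let $\pi$ be the map to a torus given by the finitely many characters of $G$.
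\end{proof}

\section{The Lie Algebra $\mathfrak{sl}_n$ when $p$ Divides $n$}\label{secSln}

We now show that the hypothesis $p>h$ cannot be weakened to $p\geq h$. Let $G=\SL_{n(1)}$ with $p\mid n$. Then $A$ is the coordinate ring of the variety of matrices $x$ with $x^p=0$, and $\Theta_M$ is the action of the generic such matrix. The identity matrix $z$ is central in $\mathfrak{sl}_n$ and satisfies $z^{[p]}=z$. So each $G$-module is the direct sum of the submodules $M_c$, for $c\in\mathbb F_p$, on which $z$ acts by $c$.

\begin{Thm}\label{thmDivide}
Let $G=\SL_{n(1)}$ with $p\mid n$.
\begin{enumerate}
\item $\Ho[i](M)=\Ho[i](M_0)$ for every $G$-module $M$ and all $0<i<p$.
\item If $n=p$, then $\supp\Ho(M)=\PG_{M_0}$. In particular, $\Ho(M)=0$ if and only if $M_0$ is projective.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Matrices of Jordan type $[p]^{n/p}$ are dense among those with $x^p=0$. For such an $x$ there is $y\in\mathfrak{gl}_n$ with $[y,x]=z$, because $[d/dt,t]=1$ on $k[t]/t^p$. Thus $z$ is tangent to the conjugacy class of $x$. Differentiation in the direction $z$ therefore preserves the ideal of our variety, and induces a derivation $\partial$ of $A$.

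On $A\otimes M_c$ we have $[\partial,\Theta]=c$. If $\Theta u=0$, then $\Theta\partial^ju=-jc\,\partial^{j-1}u$. For $c\neq0$ this gives
\[\Theta^{p-1}\partial^{p-1}u=(p-1)!\,(-c)^{p-1}u=-u.\]
So $A\otimes M_c$ is exact, and $\Ho[i](M_c)=0$.

(2) By (1) and Theorem \ref{thmLocal}, it suffices to find a nilpotent lift of $\widetilde N_v$ for each simple module $N$ killed by $z$. Such an $N$ extends to a representation $\sigma$ of $\GL_p$. Let $S=k[\mathfrak{gl}_p]$, with generic matrix $x$. The Cayley--Hamilton theorem gives $x^p=\sum_{j=0}^{p-1}c_jx^j$, where the $c_j\in S$ vanish on nilpotent matrices. Since $d\sigma(x^0)=d\sigma(z)=0$, we obtain
\[d\sigma(x)^p=\sum_{j=1}^{p-1}c_j\,d\sigma(x^j).\]
The operators $d\sigma(x^j)$ with $j\geq1$ commute, and they are nilpotent over the nilpotent cone. This is the required lift.
\end{proof}

\begin{Ex}\label{exNatural}
Let $p\mid n$ and $n\geq3$, and let $M=k^n$ be the natural module. Then $M_0=0$, so $\Ho(M)=0$. But $M$ is not projective, since a rank one nilpotent acts with Jordan type $[2][1]^{n-2}$. By Corollary \ref{corEnd}, $\Ho(M\otimes M^*)$ has support $\PG_M$. For $n=p=3$ this proves what was found by computer in \cite[4.13]{stark}.
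\end{Ex}

\section{Characteristic $2$}\label{secTwo}

In this section $p=2$, and we show that $\Ho$ detects support for $\SL_{n(1)}$ for every odd $n$. Instead of constructing nilpotent lifts, we test exact lattices against a single module. Let $\mathcal V_n$ be the variety of $n\times n$ matrices of square zero, and $A=k[\mathcal V_n]$. Let $\St$ be the Steinberg module of $\SL_n$.

\begin{Lem}\label{lemSt}
Let $n=2m+1\geq3$. The complex
\[0\to A_0\otimes\St\xrightarrow{\Theta}A_1\otimes\St\xrightarrow{\Theta}A_2\otimes\St\to\cdots\]
has nonzero cohomology in exactly one degree.
\end{Lem}
\begin{proof}
We follow the conventions of \cite{jantzen}. Let $P\subseteq\GG=\SL_n$ be the block lower triangular parabolic subgroup with Levi factor $H=S(\GL_m\times\GL_{m+1})$. Let $U$ be its unipotent radical and $\fu$ the Lie algebra of $U$. Write $\mathcal L(E)$ for the vector bundle on $\GG/P$ associated to a $P$-module $E$.

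The map $\GG\times^P\fu\to\mathcal V_n$ is proper and birational, and $\mathcal V_n$ is normal \cite{donkin}. Hence $A_j=H^0(\mathcal L(S^j\fu^*))$. The Cauchy filtration of $S^j\fu^*$ has as factors induced $H$-modules with highest weights $(\lambda_1,\dots,\lambda_m;0,-\lambda_m,\dots,-\lambda_1)$, for partitions $\lambda$ of $j$. These weights are dominant for $\GG$. By Kempf's theorem, $\mathcal L(S^j\fu^*)$ has no higher cohomology.

The restricted enveloping algebra of $\fu$ is an exterior algebra, and $(S^\bullet\fu^*\otimes\St,\Theta)$ is the Koszul complex computing its cohomology with coefficients in $\St$. As $\St$ is free over this algebra, the Koszul complex resolves $E=\St^{\fu}$. The complex in the lemma therefore computes $H^\bullet(\GG/P,\mathcal L(E))$.

The submodule $\St^U\subseteq E$ is the simple $H$-module with lowest weight $-\rho$ \cite[II.2.11]{jantzen}. Its highest weight is $\mu=2\rho_H-\rho$, and it is the Steinberg module of $H$ twisted by a character. Comparing dimensions gives $E=\St^U$. So $E$ is simple, with Weyl character $\chi_H(\mu)$. Observe that
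\[\mu+\rho=(m-1,m-3,\dots,1-m;\ m,m-2,\dots,-m)\]
is a permutation of $\rho=(m,m-1,\dots,-m)$. Hence $\mathcal L(E)$ has Euler characteristic $\pm1$.

By the dual Cauchy formula, $\bigwedge^\bullet\fu$ has character $\sum_\nu\chi_H(\nu-\rho)$, where $\nu$ runs over the permutations of $\rho$ that decrease within both blocks. Consider the condition that the entries of $\nu$ have constant parity within each block. It is invariant under the affine Weyl group of $H$, and $\mu+\rho$ is the only $\nu$ in the sum that satisfies it. By the linkage principle, $\bigwedge^\bullet\fu$ has an $H$-summand with character $\chi_H(\mu)$. Since $U$ acts trivially on $\fu$ and on $E$, the $P$-module $E$ is a summand of some $\bigwedge^d\fu$.

Thus $\mathcal L(E)$ is a summand of $\Omega^d_{\GG/P}$. The cohomology of this bundle is concentrated in degree $d$ \cite[II.6.18]{jantzen}, and the lemma follows.
\end{proof}

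\begin{Prop}\label{propTwo}
Let $n$ be odd, and let $R$ be the local ring of $\mathcal V_n$ at a closed point $e$. Every exact lattice $L$ over $R$ is free over $R[t]/t^2$.
\end{Prop}
\begin{proof}
We first reduce to $e=0$, using a slice of the kind studied in \cite{kp}. Write $k^n=W\oplus eW\oplus W'$, with $e$ injective on $W$ and zero on $W'$. Then $n'=\dim W'$ is odd. Consider the open set of $x\in\mathcal V_n$ for which $x|_W$ is injective and $k^n=W\oplus xW\oplus W'$. For such an $x$ write
\[x|_{W'}=\alpha+x\beta+y,\qquad\alpha,\beta\in\Hom(W',W),\quad y\in\End W'.\]
Given that $x$ kills $xW$, the equation $x^2=0$ is equivalent to $y^2=0$ and $\alpha=\beta y$. So $x\mapsto(x|_W,\beta,y)$ identifies this neighborhood of $e$ with an open subset of $\mathbb A^b\times\mathcal V_{n'}$ for some $b$, and $y=0$ at $e$. Hence the local ring of $\mathcal V_{n'}$ at $0$ is the quotient of $R$ by a regular sequence. Reduction modulo a nonzerodivisor preserves exactness of a lattice, by the two out of three property, and does not change the closed fiber. By Lemma \ref{lemHigman} we may assume that $e=0$. We may also assume that $n\geq3$, the case $n=1$ being trivial.

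Let $\m$ be the maximal ideal of $R$, and $\delta$ the action of $t$ on $L$. Suppose that $\delta u\notin\m L$ for some $u\in L$. Then $u$ and $\delta u$ are part of a basis, so there is a linear form $\lambda$ with $\lambda(u)=0$ and $\lambda(\delta u)=1$. The map $w\mapsto\lambda(\delta w)u+\lambda(w)\delta u$ splits off a copy of $R[t]/t^2$. After removing such summands we have $\delta L\subseteq\m L$. We assume that $L\neq0$ and derive a contradiction.

Let $\zeta$ be an indeterminate. Extend scalars on $L\otimes\St$ to $R[\zeta]_{(\m,\zeta)}$ and put
\[D=\delta\otimes1+\zeta(1\otimes\Theta),\qquad\text{so that }D^2=0.\]
Modulo $\zeta$ this lattice is a sum of copies of $L$, hence exact. So $\zeta$ acts bijectively on its homology, which vanishes by Nakayama's lemma. Localize at the prime generated by $\m$ and complete; this is a flat base change. After choosing a basis of $L$, we conclude that $D$ is exact on
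\[C=\prod_{j\geq0}C_j,\qquad C_j=k(\zeta)\otimes A_j\otimes(L/\m L)\otimes\St.\]

Write $D=D_1+D_2+\cdots$, where $D_i$ raises degree by $i$. Then $D_1=\delta_1+\zeta\Theta$, where $\delta_1$ is the linear part of $\delta$, and $D_1^2=0$. Let $r_j$ and $r_j'$ be the ranks of $\Theta$ and $D_1$ on $C_j$. Comparing leading coefficients of minors in $\zeta$ gives $r_j'\geq r_j$. Let $d$ be the degree given by Lemma \ref{lemSt}. For $j\neq d$ we have
\[r'_{j-1}+r'_j\leq\dim C_j=r_{j-1}+r_j.\]
It follows that $r'_j=r_j$ for all $j$. So $(C_\bullet,D_1)$ has nonzero cohomology in degree $d$, and in no other degree.

Choose a $D_1$-cycle $c\in C_d$ that is not a $D_1$-boundary. If $Dc\neq0$, its lowest term is a $D_1$-cycle of degree at least $d+2$. It can therefore be removed by adding to $c$ a term of degree at least $d+1$. Continuing in this way gives $\tilde c\in C$ with $D\tilde c=0$ and lowest term $c$. By exactness, $\tilde c=Du$ for some $u$. If the lowest term of $u$ has degree less than $d-1$, then it is a $D_1$-cycle, hence equal to $D_1u'$ for some $u'$, and we replace $u$ by $u-Du'$. After finitely many steps $u$ has no terms of degree less than $d-1$. Then $c=D_1u_{d-1}$, a contradiction.
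\end{proof}

\begin{Thm}\label{thmTwo}
If $p=2$ and $n$ is odd, then $\Ho$ detects support for $\SL_{n(1)}$.
\end{Thm}
\begin{proof}
Both supports are closed, so it suffices to compare them at a closed point $v$. Let $e\in\mathcal V_n$ span the line $v$, and suppose that $\widetilde M_v$ is exact. The local ring of $\mathcal V_n$ at $e$ is flat over $\mathcal O_{\PG,v}$, so the lattice defined by $\Theta_M$ over it is exact. By Proposition \ref{propTwo}, $M$ is free over $k[e]/e^2$. That is, $v\notin\PG_M$.
\end{proof}

\begin{Cor}\label{corSln}
Let $n\geq3$, and suppose that $p\geq n$, or $p\mid n$, or $p=2$. Then $\Ho$ detects support for $\SL_{n(1)}$ if and only if $p\nmid n$.
\end{Cor}
\begin{proof}
Use Example \ref{exNatural} if $p\mid n$, Corollary \ref{corFrob} if $p>n$, and Theorem \ref{thmTwo} if $p=2$ and $n$ is odd.
\end{proof}

\end{document}
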